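# Fluctuation bounds for many-body quantum Otto engines and refrigerators beyond linear response

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fluctuations of work and heat in a time-symmetric quantum Otto cycle at arbitrary driving amplitude, driving speed and temperature difference. In linear response, the ratio of output to input variances is known to be at least the squared efficiency for an engine, and at most the squared Carnot coefficient of performance for a refrigerator. We derive non-perturbative versions of both statements. For an arbitrary working medium, we show that the engine bound needs a correction only at fourth order in the thermal bias. For any number of independent, internally interacting clusters, we obtain the optimal correction factor, $1-\tanh^4(x/4)$, where $x$ is the spectral width of one cluster times the entropy produced per unit heat. The refrigerator bound needs no correction for $x\le2$, and this threshold is optimal. We also obtain tight uncertainty relations in which the constant $2$ becomes $x/\sinh(x/2)$. These bounds do not weaken with the number of clusters, and we extend them to driven quadratic fermionic systems.

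## I. Introduction

The work delivered by a small thermal machine and the heat it absorbs vary from cycle to cycle. Thermodynamic uncertainty relations (TURs) bound the fluctuations of each current in terms of the entropy production [1,2]. A second family of bounds compares the output directly with the input [3,4]. Let $\eta^{(2)}$ be the ratio of the work variance to the input-heat variance. For steady-state engines in linear response, Saryal *et al.* [4] showed that $\langle\eta\rangle^2\le\eta^{(2)}\le\eta_c^2$, where $\langle\eta\rangle$ is the efficiency and $\eta_c$ its Carnot value.

Mohanta and Agarwalla [5] treated the Otto cycle with a generic many-body medium, to second order in the driving amplitude. In linear response they obtained

$$
\eta^{(2)}\ge\langle\eta\rangle^2,\qquad
\varepsilon^{(2)}\le\varepsilon_c^2,\qquad
\langle\Sigma\rangle\frac{\langle\!\langle J^2\rangle\!\rangle}{\langle J\rangle^2}\ge2 .
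\tag{1}
$$

Here $\varepsilon^{(2)}$ is the variance ratio of a refrigerator, $\varepsilon_c$ is the Carnot coefficient of performance (COP), $\Sigma$ is the entropy production, and $J$ is work or heat. They left the nonlinear regime open.

Several partial results exist in that regime. The first inequality holds for a single qubit under arbitrary driving and is supported numerically for an oscillator [6]. Asymmetric driving of these two systems has also been studied [7], and exact work statistics are known for uniformly rescaled spectra [8]. For steady-state machines, Gerry, Kalantar and Segal [9] showed that an ensemble inherits the Carnot-type upper bound if every member obeys it. They also found pairs of thermoelectric engines that violate the lower bound far from equilibrium. The TUR derived from the fluctuation theorem [2] is non-perturbative, but it decays exponentially with the total entropy production and so becomes empty for a large medium. None of these results says how far Eq. (1) can fail for a many-body cycle.

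In this work we answer that question without any expansion. We first bound $\eta^{(2)}$ for an arbitrary medium. We then derive finite-bias forms of the three relations in Eq. (1) that depend on the medium's spectrum only through a local energy scale, and we construct media that show their optimality.

The paper is organized as follows. Section II gives the exact statistics of the cycle. Section III treats an arbitrary medium, and Section IV contains the size-independent bounds. Section V establishes optimality and treats quadratic fermions. We summarize in Section VI. The longer proofs are in the Appendices.

## II. Quantum Otto cycle and exact work and heat statistics

We use the cycle of Ref. [5]. The medium starts in the Gibbs state of $H_c$ at inverse temperature $\beta_c$. An arbitrary unitary stroke $\mathcal U$ accompanies the change of the Hamiltonian to $H_h$, and the medium then thermalizes completely at $\beta_h$, with $0<\beta_h<\beta_c$. The return stroke is $\Theta\mathcal U^\dagger\Theta^\dagger$, where the time reversal $\Theta$ commutes with $H_c$ and $H_h$. Thermalization at $\beta_c$ closes the cycle. The energy is measured at the four corners [10], and energy entering the medium is positive.

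Let $a$ and $b$ be eigenvalues of $H_c$ and $H_h$, with projectors $\Pi^c_a$ and $\Pi^h_b$. We label by $i$ the transitions $(a_i,b_i)$ with nonzero weight $\mu_i=\mathrm{Tr}[\Pi^h_{b_i}\mathcal U\,\Pi^c_{a_i}\mathcal U^\dagger]$. By time reversal, the return stroke has the same weights. The two strokes therefore sample, independently, the distributions

$$
P_i=\mu_i\,e^{-\beta_ca_i}/\mathcal Z_c,\qquad
Q_i=\mu_i\,e^{-\beta_hb_i}/\mathcal Z_h .
\tag{2}
$$

For a function $f$ on transitions, write $f_{ij}=f_i-f_j$. With probability $Q_iP_j$, one cycle gives

$$
q_h=b_{ij},\qquad q_c=-a_{ij},\qquad w=-q_h-q_c .
$$

The variable $q_c$ has the same distribution as the heat from the cold reservoir, because the final energy is again drawn from the cold Gibbs state. With $\Delta\beta=\beta_c-\beta_h$ and $s_i=\ln(Q_i/P_i)$, the entropy production is

$$
\Sigma=\beta_cw+\Delta\beta\,q_h=\beta_hw-\Delta\beta\,q_c=s_{ij}.
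\tag{3}
$$

Double brackets denote variances and covariances. An engine has $\langle w\rangle<0<\langle q_h\rangle$, and a refrigerator has $\langle q_c\rangle,\langle w\rangle>0$. In these two regimes we define

$$
\langle\eta\rangle=-\frac{\langle w\rangle}{\langle q_h\rangle},\quad
\eta^{(2)}=\frac{\langle\!\langle w^2\rangle\!\rangle}{\langle\!\langle q_h^2\rangle\!\rangle},\qquad
\langle\varepsilon\rangle=\frac{\langle q_c\rangle}{\langle w\rangle},\quad
\varepsilon^{(2)}=\frac{\langle\!\langle q_c^2\rangle\!\rangle}{\langle\!\langle w^2\rangle\!\rangle},
$$

with $\eta_c=\Delta\beta/\beta_c$ and $\varepsilon_c=\beta_h/\Delta\beta$. A nonzero mean current requires $P\ne Q$, and hence $\langle\Sigma\rangle>0$.

Exchanging $i$ and $j$ reverses every current and multiplies the probability by $e^{-\Sigma}$. This is the heat-engine fluctuation relation [11]. For any current $J$ it gives the standard identity (see, e.g., Ref. [12])

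$$
\langle J\rangle=\langle J\tanh(\Sigma/2)\rangle .
\tag{4}
$$

The independence of the two strokes gives more information than Eq. (4). The currents $f_{ij}$ and $g_{ij}$ have mean and covariance

$$
m(f)=\mathbb E_Qf-\mathbb E_Pf,\qquad
C(f,g)=\mathrm{Cov}_P(f,g)+\mathrm{Cov}_Q(f,g),
$$

and we write $\|f\|^2=C(f,f)$. Define

$$
\nu_{ij}=P_iP_j+Q_iQ_j\ \ge\ \rho_{ij}=2\sqrt{P_iP_jQ_iQ_j}.
\tag{5}
$$

The combinations $Q_iP_j\pm Q_jP_i$ equal $\rho_{ij}\cosh(s_{ij}/2)$ and $\rho_{ij}\sinh(s_{ij}/2)$. Summing over unordered pairs, we obtain

$$
m(f)=\sum_{\{i,j\}}\rho_{ij}\sinh(s_{ij}/2)\,f_{ij},
\tag{6}
$$

$$
C(f,g)=\sum_{\{i,j\}}\nu_{ij}f_{ij}g_{ij}
=\sum_{\{i,j\}}\rho_{ij}\cosh(s_{ij}/2)\,f_{ij}g_{ij}-m(f)m(g).
\tag{7}
$$

## III. Engine bound for an arbitrary many-body working medium

In this section the spectra may be unbounded. We assume only that work and heat have finite variances. For an engine, set

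$$
\gamma=\frac{\langle\Sigma\rangle}{\langle q_h\rangle}=\beta_c(\eta_c-\langle\eta\rangle),\qquad
Z=\gamma q_h-\Sigma=\beta_c(-w-\langle\eta\rangle q_h).
\tag{8}
$$

Then $0<\gamma<\Delta\beta$ and $\langle Z\rangle=0$.

Let $Y=\tanh(\gamma q_h/2)$. Since $\tanh$ is increasing, $Z\,[Y-\tanh(\Sigma/2)]\ge0$ in every cycle. Equation (4) then gives $\langle ZY\rangle\ge\langle Z\rangle=0$, that is,

$$
-\langle\!\langle wY\rangle\!\rangle\ge\langle\eta\rangle\langle\!\langle q_hY\rangle\!\rangle\ge0 .
$$

The Cauchy–Schwarz inequality yields

$$
\frac{\eta^{(2)}}{\langle\eta\rangle^2}
\ \ge\ \frac{\langle\!\langle q_hY\rangle\!\rangle^2}{\langle\!\langle q_h^2\rangle\!\rangle\langle\!\langle Y^2\rangle\!\rangle}
\ \ge\ 1-\frac{\gamma^4\langle q_h^6\rangle}{144\,\langle\!\langle q_h^2\rangle\!\rangle}.
\tag{9}
$$

For the last step, note that the middle expression equals $1-\min_\alpha\langle\!\langle(q_h-\alpha Y)^2\rangle\!\rangle/\langle\!\langle q_h^2\rangle\!\rangle$. Take $\alpha=2/\gamma$ and use $|y-\tanh y|\le|y|^3/3$.

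Equation (9) is our first central result. It reduces to the engine bound in Eq. (1) as $\Delta\beta\to0$, provided the ratio of heat moments stays bounded, and it does not require weak driving. Its correction term grows with the size of the medium, however. We remove this dependence next.

## IV. Size-independent universal bounds

Let the medium consist of any number of finite-dimensional clusters that do not interact with each other, $H(t)=\sum_kH^{(k)}(t)$. The interactions and the driving inside each cluster are arbitrary. The clusters may differ, and they need not operate in the same regime as the whole machine. A general finite-dimensional medium is the case of a single cluster.

Let $\Omega_h$ and $\Omega_c$ bound the spectral width (largest minus smallest eigenvalue) of every $H^{(k)}_h$ and every $H^{(k)}_c$, respectively. The distance from linear response will be measured by the intensive parameters

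$$
x_h=\frac{\Omega_h\langle\Sigma\rangle}{|\langle q_h\rangle|},\qquad
x_c=\frac{\Omega_c\langle\Sigma\rangle}{|\langle q_c\rangle|}.
\tag{10}
$$

For an engine, $x_h=\beta_c\Omega_h(\eta_c-\langle\eta\rangle)<\Delta\beta\,\Omega_h$. For a refrigerator, $x_c=\beta_h\Omega_c(1/\langle\varepsilon\rangle-1/\varepsilon_c)$.

Each cluster contributes an independent term of the form described in Section II. Means and covariances therefore add. The Cauchy–Schwarz inequality also bounds $\sum_k\|f^{(k)}\|\|g^{(k)}\|$ by the product of the standard deviations of the two total currents. We will combine these facts with the following implication, which holds for $0\le\delta\le1$ by completing the square:

$$
\langle\!\langle X_1X_2\rangle\!\rangle\ge-\delta\sqrt{\langle\!\langle X_1^2\rangle\!\rangle\langle\!\langle X_2^2\rangle\!\rangle}
\ \Longrightarrow\
\langle\!\langle(X_1+X_2)^2\rangle\!\rangle\ge(1-\delta^2)\langle\!\langle X_2^2\rangle\!\rangle .
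\tag{11}
$$

We begin with the engine. Consider one cluster, let $u$ be any function with values in an interval of length $x>0$, and put $z=u-s$. In Appendix B we prove

$$
2m(z)\le\frac{\sinh(x/2)+\tanh(x/2)}{x}\Big[C(u,z)+\tanh^2(x/4)\,\|u\|\|z\|\Big].
\tag{12}
$$

No bound on $s$ is assumed. This matters because a non-adiabatic transition can produce a large entropy even when the thermal bias is small.

Apply Eq. (12) to every cluster with $u=\gamma b$ and $x=x_h$, and add the results. The total currents are $\gamma q_h$ and $Z$, so the left-hand sides add to zero. Thus the correlation coefficient of $Z$ and $q_h$ is at least $-\tanh^2(x_h/4)$. Since $-w=Z/\beta_c+\langle\eta\rangle q_h$, Eq. (11) gives

$$
\boxed{\ \eta^{(2)}\ge\big[1-\tanh^4(x_h/4)\big]\langle\eta\rangle^2 .\ }
\tag{13}
$$

This is our second central result. The linear-response bound can fail by a fraction of at most $x_h^4/256$, for any protocol and any number of clusters. Section V shows that the factor is optimal: at fixed $\beta_c$, $\beta_h$ and $\Omega_h$,

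$$
\inf_{\text{engines}}\frac{\eta^{(2)}}{\langle\eta\rangle^2}=1-\tanh^4\!\big(\Delta\beta\,\Omega_h/4\big).
\tag{14}
$$

We now turn to the refrigerator. Define $\Lambda(x)=1$ for $x<2$, and

$$
\Lambda(x)=\sup_{0<\sigma\le x}\frac{x-\sigma}{\sigma}\sinh\frac\sigma2\qquad\text{for }x\ge2 .
$$

In Appendix A we show that $\Lambda(x)=x/2$ for $2\le x\le6$. We also prove that, for $x\ge2$ and any $f$ with values in an interval of length one,

$$
x\,m(f)-m(s)\le\frac{\Lambda(x)+1}{2}\,C(s,f)+\frac{\Lambda(x)-1}{2}\,\|s\|\|f\| .
\tag{15}
$$

Take $f=-a/\Omega_c$ and $x=\max(2,x_c)$, and sum over clusters. The left-hand sides add to a nonnegative number. The correlation coefficient of $\Sigma$ and $q_c$ is therefore at least $-(\Lambda-1)/(\Lambda+1)$. Since $\beta_hw=\Sigma+\Delta\beta\,q_c$, Eq. (11) gives our third central result,

$$
\boxed{\ \varepsilon^{(2)}\le\frac{[1+\Lambda(x_c)]^2}{4\Lambda(x_c)}\,\varepsilon_c^2 .\ }
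\tag{16}
$$

In particular,

$$
\varepsilon^{(2)}\le\varepsilon_c^2\qquad\text{whenever }x_c\le2 .
\tag{17}
$$

For $2\le x_c\le6$ the factor in Eq. (16) is $(x_c+2)^2/(8x_c)$. The two regimes thus behave differently. The engine bound in Eq. (1) can be violated at any nonzero bias, though only at fourth order, while the refrigerator bound holds exactly in a finite window.

Finally, in Appendix C we derive the TURs

$$
\langle\Sigma\rangle\frac{\langle\!\langle q_\alpha^2\rangle\!\rangle}{\langle q_\alpha\rangle^2}\ge\frac{x_\alpha}{\sinh(x_\alpha/2)}\quad(\alpha=h,c),\qquad
\langle\Sigma\rangle\frac{\langle\!\langle w^2\rangle\!\rangle}{\langle w\rangle^2}\ge\frac{x_h}{\sinh(x_h/2)} .
\tag{18}
$$

The heat relations hold in every regime with $\langle q_\alpha\rangle\neq0$, and the work relation holds for engines. The right-hand sides tend to $2$ in linear response. Unlike the bound of Ref. [2], they are unchanged when the medium is replicated. The same hyperbolic function appears in the bound of Brandner and Saito [13] for particle currents in coherent conductors.

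## V. Examples

### A. Two-level clusters and optimality

Consider a cluster with two, possibly degenerate, levels. Let the driving change only the gap, from $a$ to $b$. The heat is $q_h=bn$ with $n\in\{0,\pm1\}$, and $\Sigma=\sigma n$ with $\sigma=\beta_ca-\beta_hb$. If $p_c$ and $p_h$ are the thermal populations of the upper level, then $\langle n\rangle=p_h-p_c$, and Eqs. (6) and (7) give

$$
F\equiv\frac{\langle\!\langle n^2\rangle\!\rangle}{|\langle n\rangle|}=\coth\frac{|\sigma|}2-|p_h-p_c| .
\tag{19}
$$

The odds $p/(1-p)$ of the two populations have the fixed ratio $e^\sigma$. Varying the degeneracies therefore makes $|p_h-p_c|$ dense in $(0,\tanh(|\sigma|/4))$. Hence $F$ comes arbitrarily close to any value between $1/\sinh(|\sigma|/2)$ and $\coth(|\sigma|/2)$.

*Uncertainty relations.* For one such cluster, $x_h=x_c=|\sigma|$, and each left-hand side in Eq. (18) equals $|\sigma|F$. The lower end of the range of $F$ shows that Eq. (18) is tight for every value of $x$.

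*Engine.* Put $x_0=\Delta\beta\,\Omega_h$, $F_1=1/\sinh(x_0/2)$ and $F_2=\coth(x_0/2)$. Take two species of clusters, both with hot gap $\Omega_h$, and with cold gaps $(1-\theta/F_k)\Omega_h$ for $k=1,2$. For small $\theta>0$, species $k$ is an engine of efficiency $\theta/F_k$, and $\sigma_k\to x_0$ as $\theta\to0$.

Along this limit, choose the degeneracies so that the ratios (19) tend to $F_1$ and $F_2$. Choose the numbers of copies so that the ratio of the mean heats of the two species tends to one. Then

$$
\frac{\langle\eta\rangle}{\theta}\to\frac12\Big(\frac1{F_1}+\frac1{F_2}\Big),\qquad
\frac{\eta^{(2)}}{\theta^2}\to\frac{1/F_1+1/F_2}{F_1+F_2}.
$$

Since $F_2/F_1=\cosh(x_0/2)$,

$$
\frac{\eta^{(2)}}{\langle\eta\rangle^2}\to\frac{4F_1F_2}{(F_1+F_2)^2}=1-\tanh^4\frac{x_0}4 .
$$

Together with Eq. (13), this proves Eq. (14). Because $x_h\to x_0$, no larger continuous function of $x_h$ can replace the factor in Eq. (13).

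*Refrigerator.* Fix $\ell>2$ and $L>\ell$. Take two species of ordinary qubits with cold gap $\Omega_c$ and hot gaps $(\beta_c\Omega_c+1/L)/\beta_h$ and $(\beta_c\Omega_c-L)/\beta_h$. Let $n_1$ count the quanta that the first species removes from the cold reservoir, and $n_2$ those that the second deposits. Then $q_c=\Omega_c(n_1-n_2)$ and $\Sigma=n_1/L+Ln_2$.

Let $\Omega_c\to\infty$, choosing the numbers of copies so that $\langle n_2\rangle/\langle n_1\rangle\to\ell/L$. The populations vanish in this limit, so Eq. (19) gives

$$
x_c\to\frac{\ell+1/L}{1-\ell/L},\qquad
\frac{\langle\!\langle\Sigma\,q_c\rangle\!\rangle}{\Omega_c\langle n_1\rangle}\to\frac1L\coth\frac1{2L}-\ell\coth\frac L2 ,
$$

while $\langle\!\langle\Sigma^2\rangle\!\rangle/\langle n_1\rangle$ stays bounded. For large fixed $L$, the two limits are close to $\ell$ and to $2-\ell<0$. Therefore

$$
\beta_h^2\langle\!\langle w^2\rangle\!\rangle-\Delta\beta^2\langle\!\langle q_c^2\rangle\!\rangle
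=\langle\!\langle\Sigma^2\rangle\!\rangle+2\Delta\beta\langle\!\langle\Sigma\,q_c\rangle\!\rangle<0
$$

for large $\Omega_c$. Thus $\varepsilon^{(2)}>\varepsilon_c^2$ occurs with $x_c$ arbitrarily close to $2$, and the threshold in Eq. (17) cannot be raised.

### B. Quadratic fermions

Now let $H(t)$ be any quadratic Hamiltonian of finitely many fermionic modes, with Gibbs states taken on the full Fock space. Pairing, disorder and driving that mixes all the modes are allowed, so the medium need not split into clusters.

In Appendix D we show that Eqs. (13) and (18) nevertheless hold, with $\Omega_h$ and $\Omega_c$ equal to the largest *quasiparticle* energies of $H_h$ and $H_c$. Equations (16) and (17) also hold when $\varepsilon_c\ge1$, that is, when $\beta_c\le2\beta_h$.

For instance, take the open Ising chain

$$
H(t)=-\sum_nJ_n(t)\,\sigma^x_n\sigma^x_{n+1}-\sum_nh_n(t)\,\sigma^z_n .
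$$

After the Jordan–Wigner transformation [14], its quasiparticle energies are twice the singular values of the bidiagonal matrix with entries $h_n$ and $J_n$. Hence $\Omega_h\le2(J+h)$, where $J$ and $h$ are the largest $|J_n|$ and $|h_n|$ in $H_h$.

If $\Delta\beta(J+h)\le1/2$, every such engine has $x_h<1$. It then satisfies $\eta^{(2)}\ge0.996\,\langle\eta\rangle^2$, and its TURs for $w$ and $q_h$ hold with the constant $1.91$. This is true for any chain length and any protocol, including a sudden quench across the critical point.

## VI. Summary

We have extended the universal fluctuation bounds for the quantum Otto cycle to arbitrary driving and finite temperature difference. For media made of independent clusters, we determined the largest possible violation of the engine bound, the exact range of $x_c$ in which the refrigerator bound is guaranteed, and tight TURs. These results are independent of system size and extend to quadratic fermions.

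Some questions remain. The optimum in Eq. (14) is approached at small efficiency, so a bound that also depends on $\langle\eta\rangle/\eta_c$ could be stronger. We do not claim that the factor in Eq. (16) is optimal for $x_c>2$. For unbounded spectra we have proved only Eq. (9). A generic interacting lattice counts as a single cluster, whose spectral width is extensive, and it would be interesting to replace that width by a local energy scale.

## Appendix A: Proof for Eq. (15)

Let $x\ge2$ and $\Lambda=\Lambda(x)$. The limit $\sigma\to0$ shows that $\Lambda\ge x/2\ge1$. Orient every pair so that $S=s_{ij}\ge0$, and define

$$
e_{ij}=\nu_{ij}Sf_{ij}+(\Lambda-1)\nu_{ij}(Sf_{ij})_+-\rho_{ij}\sinh(S/2)\,(xf_{ij}-S),
$$

where $y_+=\max(y,0)$. For any $f$ and $g$, the Cauchy–Schwarz inequality gives

$$
2\sum_{\{i,j\}}\nu_{ij}(f_{ij}g_{ij})_+\le C(f,g)+\|f\|\|g\| .
\tag{A1}
$$

By Eqs. (6), (7) and (A1), it suffices to prove $\sum e_{ij}\ge0$.

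Shift $f$ into $[0,1]$ and write $f=\int_0^1\mathbf 1_{\{f>\ell\}}\,d\ell$. For a given pair, the increments of these indicators never have opposite signs. Hence $e_{ij}$ is the integral over $\ell$ of its values for the indicators, and we may assume that $f$ is the indicator of a set $A$.

Put $d_i=Q_i-P_i$, which has the sign of $s_i$. There are three kinds of pairs.

1. If $f_{ij}=1$, then $e_{ij}\ge\rho_{ij}[\Lambda S-(x-S)\sinh(S/2)]\ge0$, by Eq. (5) and the definition of $\Lambda$.

2. If $f_{ij}=0$, then $e_{ij}=(Q_iP_j-Q_jP_i)S\ge0$. When $s_i>0>s_j$, the bracket equals $Q_i|d_j|+Q_jd_i$, so $e_{ij}\ge d_i|d_j|S$.

3. If $f_{ij}=-1$, we use $S\coth(S/2)=S+2S/(e^S-1)\le S+x$. This gives $e_{ij}\ge[\rho_{ij}\cosh(S/2)-\nu_{ij}]S=-d_id_jS$.

Negative terms can therefore occur only when $i\notin A$, $j\in A$, and $s_i$ and $s_j$ have the same sign. Define

$$
V=\sum_{s_i>0}d_i=\sum_{s_j<0}|d_j|,\qquad
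X=\sum_{i\notin A,\ s_i>0}d_is_i+\sum_{j\in A,\ s_j<0}d_js_j .
$$

We have $S\le s_i$ if both signs are positive, and $S\le|s_j|$ if both are negative. The negative terms thus add to at least $-VX$.

For pairs with $s_i>0>s_j$, all three cases give

$$
e_{ij}\ge d_i|d_j|\big(s_i\mathbf 1_{i\notin A}+|s_j|\mathbf 1_{j\in A}\big).
$$

These pairs add to at least $VX$. This proves Eq. (15).

To evaluate $\Lambda$ for $2\le x\le6$, put $y=\sigma/2<3$. Then

$$
\frac{x-\sigma}{\sigma}\sinh\frac\sigma2\le\frac x2\Big(1-\frac y3\Big)\frac{\sinh y}{y}\le\frac x2 .
$$

The last step follows from $\sinh y/y\le e^{y^2/6}$ and $-\ln(1-y/3)\ge y/3+y^2/18+y^3/81\ge y^2/6$. Hence $\Lambda(x)=x/2$ in this range.

In particular $\Lambda(2)=1$. If $u$ takes values in an interval of length $R>0$, Eq. (15) with $x=2$ and $f=-u/R$ gives

$$
C(s,u)\le2m(u)+R\,m(s).
\tag{A2}
$$

## Appendix B: Proof for Eq. (12)

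Set

$$
g_-=\frac2x\tanh\frac x2<1<g_+=\frac2x\sinh\frac x2,\qquad
\delta=\frac{g_+-g_-}{g_++g_-}=\tanh^2\frac x4 .
$$

The claim is $2m(z)\le\mathcal R$, where

$$
\mathcal R=g_-C(u,z)+\frac{g_+-g_-}{2}\big[C(u,z)+\|u\|\|z\|\big].
\tag{B1}
$$

The bracket is nonnegative. We distinguish three cases.

**Case 1: $m(u)\le0$.** Equation (A2) gives $C(s,u)\le x\,m(s)$. Since $m(s)\ge0$ and $xg_-\le2$,

$$
\mathcal R\ge g_-\big[\|u\|^2-C(s,u)\big]\ge-2m(s)\ge2m(z).
$$

**Case 2: $m(u)>0\ge m(z)$.** Here $-m(u)m(z)\ge0$. We use the second form of Eq. (7) in the first term of Eq. (B1), and Eqs. (A1) and (5) in the second term. By Eq. (6), it then suffices to prove, for each pair,

$$
2D\sinh(S/2)\le g_-UD\cosh(S/2)+(g_+-g_-)(UD)_+ ,
\tag{B2}
$$

where $U=u_{ij}\in[-x,x]$, $S=s_{ij}$ and $D=U-S$. This is trivial for $D=0$. Otherwise we orient the pair so that $D>0$.

- If $U\le0$, then $2\tanh(S/2)\le2\tanh(U/2)\le g_-U$, which is Eq. (B2).
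- If $S\le0<U$, the left-hand side is nonpositive and the right-hand side is positive.
- If $0<S<U$, the number $k=2\sinh(S/2)/S$ is at most $g_+$ and at most $\cosh(S/2)$. Hence
$$
k=g_-k+(1-g_-)k\le g_-\cosh(S/2)+(1-g_-)g_+\le g_-\cosh(S/2)+g_+-g_- .
$$
Multiplying by $SD\le UD$ gives Eq. (B2).

**Case 3: $m(z)>0$.** Let $\mathbb E$ denote the average under $(P+Q)/2$, and put $t=(Q-P)/(Q+P)=\tanh(s/2)$. Then

$$
\mathbb Et=0,\qquad m(f)=2\,\mathbb E[tf],\qquad
C(f,f)=2\,\mathbb E\big[(f-\mathbb Ef)^2\big]-2\big(\mathbb E[tf]\big)^2 .
\tag{B3}
$$

We will construct a symmetric bilinear form $B$ such that, for all $f$,

$$
2m(z)\le B(u,z),\qquad g_-C(f,f)\le B(f,f)\le g_+C(f,f).
\tag{B4}
$$

By polarization, the second statement implies

$$
\Big|B(u,z)-\frac{g_++g_-}2\,C(u,z)\Big|\le\frac{g_+-g_-}2\,\|u\|\|z\| ,
$$

so that $2m(z)\le\mathcal R$. This last step is the classical argument behind the Wielandt and Kantorovich inequalities [15].

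*Construction of $B$.* Let $\omega=2t/s$ where $|s|\le x$, with $\omega=1$ at $s=0$, and let $\omega=g_-$ elsewhere. Then $g_-\le\omega\le1$. Define

$$
B(f,g)=2\,\mathbb E[\omega(f-c_f)(g-c_g)],\qquad c_f=\mathbb E[\omega f]/\mathbb E\omega .
$$

Since $B(f,f)=2\min_c\mathbb E[\omega(f-c)^2]$, Eq. (B3) gives $B(f,f)\ge g_-C(f,f)$.

Shift $u$ and $z$ by a common constant so that $c_u=0$. Then $|u|\le x$, and

$$
B(u,z)-2m(z)=2\,\mathbb E[(\omega u-2t)z].
$$

Where $|s|\le x$, the integrand equals $\omega z^2$. Where $s>x$, we have $z<0$ and $\omega u\le xg_-\le2t$, so the integrand is nonnegative. The case $s<-x$ is symmetric. This proves the first part of Eq. (B4). It remains to prove the upper bound on $B$.

*A bound on $\Delta=\mathbb Et^2$.* The function $t\,\mathrm{artanh}\,t$ is convex in $t^2$. Jensen's inequality, used in a similar way in Ref. [12], gives

$$
m(s)=4\,\mathbb E[t\,\mathrm{artanh}\,t]\ge4\sqrt\Delta\,\mathrm{artanh}\sqrt\Delta .
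$$

Measuring $u$ from the midpoint of its range gives $m(u)\le x\,\mathbb E|t|\le x\sqrt\Delta$. In the present case $m(s)<m(u)$, and therefore

$$
\mathbb Et^2\le\delta .
\tag{B5}
$$

*The upper bound on $B$.* We may assume $\mathbb Ef=0$. With $K=1-\omega/g_+>0$, Eq. (B3) and the Cauchy–Schwarz inequality give

$$
g_+C(f,f)-B(f,f)\ge2g_+\big\{\mathbb E[Kf^2]-(\mathbb E[tf])^2\big\}
\ge2g_+\,\mathbb E[Kf^2]\,\big\{1-\mathbb E[t^2/K]\big\}.
$$

By Eq. (B5), it suffices to find a constant $p\in[0,1/2]$ such that, pointwise,

$$
t^2/K\le p+(1-p)\zeta,\qquad\zeta=t^2/\delta .
\tag{B6}
$$

Where $|s|\le x$, we have $\omega=\varphi(t^2)$ with

$$
\varphi(\xi)=\frac{\sqrt\xi}{\mathrm{artanh}\sqrt\xi}=\frac1{I(\xi)},\qquad
I(\xi)=\int_0^1\frac{dv}{1-v^2\xi}.
$$

The function $\varphi$ is decreasing. It is also concave, because $2I'^2\le II''$ by the Cauchy–Schwarz inequality. Thus $\mathcal K(\xi)=1-\varphi(\xi)/g_+$ is increasing and convex.

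Write $y=x/4$ and $T=\tanh y$, so that $\delta=T^2$ and $g_+=T/[y(1-T^2)]$. Direct evaluation gives

$$
\mathcal K(\delta)=\delta,\qquad
p\equiv\mathcal K'(\delta)=\frac12-\frac{y-T}{2yT^2}\in\Big[0,\frac12\Big].
$$

The tangent at $\delta$ gives $K\ge\delta(1-p+p\zeta)$. Equation (B6) then follows from

$$
(1-p+p\zeta)\,[p+(1-p)\zeta]-\zeta=p(1-p)(1-\zeta)^2\ge0 .
$$

Where $|s|>x$, we have $K=2\delta/(1+\delta)$ and $\zeta>1$. Since $p\le1/2$,

$$
t^2/K=(\zeta+t^2)/2\le(\zeta+1)/2\le p+(1-p)\zeta .
$$

This establishes Eq. (B6) everywhere and completes the proof.

## Appendix C: Proof for the TURs

Let $J$ be a current with $\langle J\rangle>0$. Consider all pairs in all clusters, oriented so that $S=s_{ij}\ge0$, and let $D$ be the increment of $J$ on a pair. In each case of Eq. (18) there is a constraint

$$
D+\kappa S\le L .
$$

For $J=\pm q_\alpha$ it holds with $\kappa=0$ and $L=\Omega_\alpha$. For $J=-w$ it holds with $\kappa=1/\beta_c$ and $L=\eta_c\Omega_h$, by Eq. (3).

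Keep only the pairs with $D>0$ and $S>0$. Give each the weight $\lambda=\rho_{ij}\sinh(S/2)\,D$, and set $r=S/D$. Equation (6) gives

$$
M\equiv\sum\lambda\ge\langle J\rangle,\qquad\sum\lambda r\le\langle\Sigma\rangle .
$$

The constraint reads $D\le L/(1+\kappa r)$, and $D/\sinh(rD/2)$ decreases with $D$. Using Eq. (5), we find

$$
\nu_{ij}D^2\ge\frac{\lambda D}{\sinh(rD/2)}\ge\lambda\,G(r),\qquad
G(r)=\frac{L}{1+\kappa r}\,\mathrm{csch}\frac{Lr}{2(1+\kappa r)} .
$$

Both factors of $G$ are positive, nonincreasing and convex. For the second factor, this holds because $\mathrm{csch}$ is decreasing and convex, while its argument is increasing and concave. Hence $G$ has the same three properties, and Jensen's inequality gives

$$
\langle\!\langle J^2\rangle\!\rangle\ge M\,G\big(\langle\Sigma\rangle/M\big)\ge\langle J\rangle\,G\big(\langle\Sigma\rangle/\langle J\rangle\big).
$$

Multiplying by $\langle\Sigma\rangle/\langle J\rangle^2$ yields the lower bound $x/\sinh(x/2)$, with $x=L\langle\Sigma\rangle/(\langle J\rangle+\kappa\langle\Sigma\rangle)$. For heat, $x=x_\alpha$. For work, $\langle J\rangle+\langle\Sigma\rangle/\beta_c=\eta_c\langle q_h\rangle$, so $x=x_h$. This proves Eq. (18).

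## Appendix D: Details for quadratic fermions

In Nambu notation, and up to constants, $H_c=\frac12\Psi^\dagger\mathsf A\Psi$ and $\mathcal U^\dagger H_h\,\mathcal U=\frac12\Psi^\dagger\mathsf B\Psi$. The eigenvalues $a_k$ of $\mathsf A$ and $b_l$ of $\mathsf B$ are the quasiparticle energies with both signs. Thus $|a_k|\le\Omega_c$ and $|b_l|\le\Omega_h$.

Each Gibbs state commutes with the energy that is measured first in its stroke. Consequently, the mean and variance of $f=c_1a+c_2b$ under $P$ or $Q$ equal those of the operator $\frac12\Psi^\dagger\mathsf F\Psi$, with $\mathsf F=c_1\mathsf A+c_2\mathsf B$, in the corresponding Gibbs state. By Wick's theorem, the mean is $-\frac14\mathrm{tr}(\mathsf F\Gamma)$ and the variance is

$$
\tfrac18\mathrm{tr}\big(\mathsf F^2-\mathsf F\Gamma\mathsf F\Gamma\big)
=\tfrac18\mathrm{tr}\big[\mathsf F^2(1-\Gamma^2)\big]+\tfrac1{16}\big\|[\mathsf F,\Gamma]\big\|_{\rm HS}^2 .
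\tag{D1}
$$

Here $\Gamma=\Gamma_c=\tanh(\beta_c\mathsf A/2)$ for $P$, and $\Gamma=\Gamma_h=\tanh(\beta_h\mathsf B/2)$ for $Q$.

Let $O_{kl}$ be the squared overlap of the $k$th eigenvector of $\mathsf A$ with the $l$th eigenvector of $\mathsf B$. For $n=1,2$ and any function $\phi$, cyclicity of the trace gives

$$
\mathrm{tr}[\mathsf F^n\phi(\mathsf A)]=\sum_{kl}O_{kl}(c_1a_k+c_2b_l)^n\phi(a_k),
$$

and likewise for $\phi(\mathsf B)$. The means and the first term of Eq. (D1) are therefore exactly those of a collection of two-level clusters. Cluster $(k,l)$ has levels $\pm a_k/2$ that are carried to $\pm b_l/2$, and it is counted with weight $O_{kl}/2$.

Our proofs only add contributions of clusters, so they allow arbitrary nonnegative weights. All the bounds thus hold for the variances $V_w$, $V_h$ and $V_c$ of this collection, which has the same $x_h$ and $x_c$ as the actual medium.

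By Eq. (D1), the actual variances are

$$
\langle\!\langle q_h^2\rangle\!\rangle=V_h+N_h,\qquad
\langle\!\langle q_c^2\rangle\!\rangle=V_c+N_c,\qquad
\langle\!\langle w^2\rangle\!\rangle=V_w+N_h+N_c ,
$$

where $N_h=\frac1{16}\|[\mathsf B,\Gamma_c]\|_{\rm HS}^2$ and $N_c=\frac1{16}\|[\mathsf A,\Gamma_h]\|_{\rm HS}^2$ are nonnegative.

These extra terms preserve Eq. (18), since they only increase the variances. They preserve Eq. (13), because its right-hand side is less than one. They preserve Eq. (16) whenever its right-hand side is at least one, and in particular when $\varepsilon_c\ge1$.
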